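\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Condition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RM}{\mathrm{RM}_q}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Exact Threshold of Generalized Reed--Muller Codes\\ on Every Memoryless Channel}
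\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized Reed--Muller codes over $\F_q$ are known to achieve capacity on channels with enough symmetry. This paper finds their block-error threshold for every $q$ and every memoryless channel, without symmetry assumptions or scrambling. Below an explicit rate, the output determines the codeword up to the affine maps of $\F_q$ that leave the channel unchanged. Above that rate, the block error probability tends to one. For prime $q$, the threshold is the mutual information for a uniform input. For every other $q$, it can be arbitrarily small compared with capacity, even on additive-noise channels.
\end{abstract}

\section{Introduction}

The generalized Reed--Muller (GRM) code $\RM(r,m)$ of Kasami, Lin, and Peterson~\cite{KLP} consists of the functions $\F_q^m\to\F_q$ given by polynomials of degree at most $r$. For $q=2$, these codes achieve capacity on the erasure channel~\cite{Kudekar} and on all binary memoryless symmetric channels, for both bit error~\cite{RPbin} and block error~\cite{AS}.

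For larger alphabets, Reeves and Pfister~\cite[Theorem~1]{RP} proved that the symbol error rate (SER) vanishes below capacity in two cases. In the first, the channel is symmetric under the whole affine group of $\F_q$. In the second, $q$ is prime, the channel is symmetric under translations, and its principal inertia components are all positive. Pfister~\cite[Theorem~C.14]{Pfister} recently obtained vanishing block error for GRM codes, again under symmetry assumptions on the channel.

This paper removes every assumption on the channel. Let $W=(W_x)_{x\in\F_q}$ be a channel with an arbitrary output space, let $U$ be a uniform input, and let $V$ be the output. For an additive subgroup $S$ of $\F_q$, put
\[
I_S=I(U;V\mid U+S),\qquad I(W)=I_{\F_q}=I(U;V).
\]
Along GRM codes with rate tending to $R$, the subcode of words with all symbols in $S$ has a limiting rate $\rho_S(R)$. It is given by the Gaussian formula~\eqref{eq:rho} and is strictly increasing in $R$ when $S\ne\{0\}$. Define
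\[
R^*(W)=\min_{S\neq\{0\}}\rho_S^{-1}(I_S).
\]
Finally, let $\Sigma$ be the group of maps $\sigma(x)=ax+b$, $a\ne0$, such that $W_{\sigma(x)}=W_x$ for all $x$. This group is trivial whenever distinct inputs have distinct output laws. It acts symbolwise on the code, and no receiver can distinguish two codewords in the same orbit.

\begin{theorem}\label{thm:main}
Let $W$ be any memoryless channel with input alphabet $\F_q$. Take any sequence of GRM codes over $\F_q$ with blocklength $N=q^m\to\infty$ and rate tending to $R\in(0,1)$. Let $X$ be a uniform codeword and $Y$ the channel output.
\begin{enumerate}[(i)]
\item If $R<R^*(W)$, then the orbit $\Sigma X$ can be recovered from $Y$ with error probability at most $\exp(-q^{c\sqrt m})$, for some $c>0$ and all large $m$. The block error probability of MAP decoding tends to $1-1/|\Sigma|$.
\item If $R>R^*(W)$, then the block error probability of MAP decoding tends to $1$, and the SER stays bounded away from $0$.
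\item For every $R$,
\[
\frac1N H(X\mid Y)\to\max_S\big(\rho_S(R)-I_S\big),
\]
where the maximum includes $S=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:cap}
Suppose that $q$ is prime, or that the symmetry group of $W$ contains all maps $x\mapsto ax$ with $a\neq0$. Then $R^*(W)=I(W)$. In particular, GRM codes over a prime field achieve capacity under block error on every symmetric channel, however its inputs are labeled.
\end{cor}

\begin{cor}\label{cor:fail}
If $q$ is not prime and $\epsilon>0$, then there is an additive-noise channel on $\F_q$ with capacity at least $1/2$, all principal inertia components positive, and $R^*(W)<\epsilon$.
\end{cor}

So, in the second case of~\cite[Theorem~1]{RP}, the spectral assumption can be dropped but primality cannot. The group $\Sigma$ is also needed in the statement. For the ternary channel $V=U^2$, the theorem says that at any rate $R\in(0,H(U^2))$ the zero set of a random codeword determines it up to sign, with high probability. We do not determine the error probability at $R=R^*(W)$, and we do not claim that the decay rate in (i) is optimal.

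The proof has four steps. First, we analyze a uniformly random coset of the code by decoding one additive character at a time. Second, we show that a GRM code scrambles itself: when it is read block by block, the earlier blocks place the current one in an almost uniform coset of a shorter code of almost the same rate. This makes $H(X\mid Y)/N$ very small below the threshold. If some inputs share an output law, small entropy still allows many codewords to fit the output. The third step is a rigidity argument showing that, on a typical line, two such codewords differ by an element of $\Sigma$. The fourth step amplifies this to the whole block.

\subsubsection*{Comparison with prior work}
The capacity results cited above use channel symmetry to make the decoding error independent of the codeword. Asymmetric channels are treated in~\cite{RP,PKCR} by adding a random scrambler known to the receiver. Here the code is used as it stands.

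Our first step combines known ideas. Voting over subspaces is due to Abbe and Sandon~\cite{AS,camellia}, who note in~\cite{camellia} that their bit-error argument extends to symmetric channels over prime fields. Pfister~\cite{Pfister} analyzed this vote with Finner's inequality and obtained bounds of the form in (i). We use the closely related entropy argument of~\cite{GLSS}. Successive recovery of linear functions of the symbols, and the resulting subcode constraints, appear in the work of Abdelhadi, Sandon, Abbe, and Urbanke~\cite{ASAU} on pairs of binary RM codes. Subgroup constraints also govern the capacity of abelian group codes~\cite{CF}. Our calculation of $\rho_S$ adapts the dimension formula of Hattori, McEliece, and Solomon~\cite{HMS} for subspace subcodes of Reed--Solomon codes.

The new ingredients are the self-scrambling bound (Lemma~\ref{lem:self}), the rigidity argument (Lemma~\ref{lem:rigid}), and an analysis of the vote when its errors depend on the codeword (Lemma~\ref{lem:boost}).

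\subsubsection*{Notation}
Write $q=p^\ell$ with $p$ prime, $\F=\F_q$, and $[n]=\{0,\dots,n-1\}$. Rates, entropies, and $\log$ use base $q$, while the relative entropy $\KL$ is in nats. Positions are points $v\in\F^m$, $X_A$ is the restriction of $X$ to $A$, and $Y_{\sim v}$ omits position $v$. Lines are affine lines. For $d\in[q]^m$, put $|d|=\sum_i d_i$. The standard Gaussian cdf is $\Phi$. The letter $c$ in a bound denotes a positive constant that does not depend on $m$ and may change between uses. Asymptotic bounds are asserted for all large $m$.

\section{Channels}\label{sec:channels}

\subsection{Indistinguishable Inputs}

Call $x$ and $x'$ equivalent if $W_x=W_{x'}$, and let $\pi(x)$ be the class of $x$. We apply $\pi$ to words symbol by symbol. Then $X-\pi(X)-Y$ is a Markov chain, and $\Sigma$ consists of the affine bijections $\sigma$ with $\pi\circ\sigma=\pi$.

\begin{lemma}\label{lem:sigma}
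Suppose that $I_S>0$ for all $S\ne\{0\}$.
\begin{enumerate}[(a)]
\item $\Sigma$ contains no nontrivial translation, so its elements have distinct slopes.
\item If $x,x'\colon\F^m\to\F$ satisfy $x'_L\in\Sigma x_L$ for every line $L$, then $x'\in\Sigma x$.
\end{enumerate}
\end{lemma}

The next lemma reduces achievability to finite output alphabets.

\begin{lemma}\label{lem:quant}
For each $\epsilon>0$, the output of $W$ has a finite quantization that preserves $\pi$ and lowers each $I_S$ by at most $\epsilon$.
\end{lemma}

\subsection{Channel Symmetry}

Symmetry is used only for Corollary~\ref{cor:cap} and Remark~\ref{rem:zero}. Following~\cite{RP}, the symmetry group of $W$ consists of the permutations $\sigma$ of $\F$ for which $(W_{\sigma(x)})_x$ and $W$ are Blackwell equivalent, meaning that they induce the same joint law of a uniform input and its posterior. The channel is symmetric if this group is transitive, and its capacity is then $I(W)$. The symmetry group is usually much larger than $\Sigma$.

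\begin{lemma}\label{lem:mult}
If the symmetry group contains all maps $x\mapsto ax$ with $a\ne0$, then $I_S\ge I(W)\log|S|$ for every $S$.
\end{lemma}

\section{Codes}\label{sec:codes}

\subsection{Generalized Reed--Muller Codes}

The monomials $v^d$ with $d\in[q]^m$ and $|d|\le r$ form a basis of $\RM(r,m)$. For a code $\cC$, write $\cC_T$ for its restriction to $T$ and $\cC[E]$ for the subcode of words supported in $E$. We use the following standard facts~\cite{KLP,DGM}.
\begin{enumerate}[(F1)]
\item $\RM(r,m)$ is invariant under invertible affine maps of $\F^m$.
\item On an affine subspace of dimension $n$, a uniform codeword restricts to a uniform word of $\RM(r,n)$.
\item For $0\le r<m(q-1)$, the dual distance exceeds $q^{\lfloor r/(q-1)\rfloor}$. Hence any $q^{\lfloor r/(q-1)\rfloor}$ symbols of a uniform codeword are independent and uniform.
\end{enumerate}

\begin{assumption}[Code]\label{cond:code}
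The word $X$ is uniform on $\cC=\RM(r,m)$, along a sequence with $m\to\infty$ and rate tending to $R\in(0,1)$.
\end{assumption}

Put $\mu=(q-1)/2$ and $\nu=\sqrt{(q^2-1)/12}$. By the central limit theorem, the rate tends to $R$ exactly when
\begin{equation}\label{eq:clt}
r=\mu m+\big(\nu\,\Phi^{-1}(R)+o(1)\big)\sqrt m .
\end{equation}

\subsection{Subgroup Subcodes}

Let $\eta_1,\dots,\eta_h$ be an $\F_p$-basis of $S$. For $J\subseteq[\ell]$, let $\rk_S(J)$ be the rank over $\F$ of the matrix $\big(\eta_i^{\,p^{\ell-j}}\big)_{j\in J,\,1\le i\le h}$. Let $(\Gamma_j)_{j\in[\ell]}$ be a centered Gaussian vector with
\[
\E[\Gamma_i\Gamma_j]=\frac{p^{|i-j|}+p^{\ell-|i-j|}}{q+1},
\]
and define
\begin{equation}\label{eq:rho}
\rho_S(R)=\frac1\ell\,\E\Big[h-\rk_S\big(\{j:\Gamma_j>\Phi^{-1}(R)\}\big)\Big].
\end{equation}

\begin{lemma}\label{lem:rho}
Under Condition~\ref{cond:code}, $N^{-1}\log|\cC\cap S^N|\to\rho_S(R)$. For $S\ne\{0\}$, the function $\rho_S$ is a continuous increasing bijection from $[0,1]$ to $[0,\log|S|]$. Moreover, $\rho_S(R)\le R\log|S|$ and $\rho_{\F}(R)=R$.
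\end{lemma}

\begin{remark}
For $q=4$ and $|S|=2$, formula~\eqref{eq:rho} gives $\rho_S(1/2)=\frac18+\frac1{4\pi}\arcsin\frac45\approx0.199$. Send the two binary coordinates of each symbol through independent binary symmetric channels with capacities $0.9$ and $0.3$ bits. In base $4$, the capacity is $0.6$, but one subgroup has $I_S=0.15$. Thus GRM codes of rate $1/2$ fail on this channel.
\end{remark}

\subsection{Subcodes Supported on a Cylinder}

The following lemma is the algebraic part of the rigidity argument. Part (c) says that symbolwise additive maps which nearly preserve a certain subcode must be $\F$-linear on many lines.

\begin{lemma}\label{lem:cyl}
Assume Condition~\ref{cond:code}, fix $\beta>0$, and let $s=\lfloor m/2\rfloor$. Suppose that $B\subseteq\F^s$ has size at least $\beta q^s/2$ and supports no nonzero word of $\RM(\lfloor r/2\rfloor,s)$. Put $\cK=\cC[B\times\F^{m-s}]$.
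\begin{enumerate}[(a)]
\item $\cC[B\times B\times\F^{m-2s}]=\{0\}$.
\item $\dim\cK\ge cN$.
\item There is a family $\cL$ of at least $cN/\sqrt m$ disjoint lines with the following property. Let $g=(g_v)_{v\in\F^m}$ be any additive bijections of $\F$, and let
\[
\cK_g=\{f\in\cK:(g_v(f_v))_v\in\cK\}.
\]
For all but at most $\ell\log(|\cK|/|\cK_g|)$ lines $L\in\cL$, the maps $g_v$, $v\in L$, are multiplication by one common scalar.
\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:main}

\begin{assumption}[Channel]\label{cond:chan}
The word $Y$ is the output for $X$ of a fixed memoryless channel $W$ with a finite output alphabet $\cY$.
\end{assumption}

Conditions~\ref{cond:code} and~\ref{cond:chan} are assumed in Lemmas~\ref{lem:coset}--\ref{lem:boost}.

\subsection{Conditional Entropy}

We need entropy bounds that survive erasures in long bursts. Fix $\beta\in[0,1)$ and $\epsilon>0$. For an integer $s\in[m/4,3m/4]$, let $B\subseteq\F^s$ contain each point independently with probability $\beta$, independently of everything else. Put
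\[
T=(\F^s\setminus B)\times\F^{m-s},\qquad
\Theta=\max\Big\{0,\ \max_{S\ne\{0\}}\big(\rho_S(R)-I_S\big)+2\beta+\epsilon\Big\}.
\]
If $\beta=0$, then $T=\F^m$. If $R<R^*(W)$, then $\Theta=0$ for small $\beta$ and $\epsilon$. The first bound concerns a uniformly random coset known to the receiver.

\begin{lemma}\label{lem:coset}
Let $(U_v,V_v)_{v\in\F^m}$ be independent copies of $(U,V)$. Then
\[
H(U_T\mid V_T,\ U_T+\cC_T,\ B)\le N\Theta+o(1).
\]
\end{lemma}

The second bound transfers this to the code itself.

\begin{lemma}\label{lem:self}
For $s=\lfloor m/2\rfloor$,
\[
H(X_T\mid Y_T,B)\le N\Theta+N\exp(-cm^{1/5}).
\]
\end{lemma}

\subsection{Local Recovery and Amplification}

\begin{lemma}\label{lem:class}
If $R<R^*(W)$, then $\pi(X_0)$ can be estimated from $Y$ with error probability $o(1)$.
\end{lemma}

\begin{lemma}\label{lem:rigid}
If $R<R^*(W)$, then for any line $L$ the orbit $\Sigma X_L$ can be estimated from $\pi(X)$ with error probability $o(1)$.
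\end{lemma}

\begin{lemma}\label{lem:boost}
Fix $\delta>0$ and a function $\phi$ on $\F^q$. Let $L_0=\{0\}^{m-1}\times\F$, and let $A\supseteq L_0$ be a coordinate subspace of codimension $k=\lfloor\delta\sqrt m\rfloor$. If $\phi(X_{L_0})$ can be estimated from $Y_A$ with error probability $o(1)$, then it can be estimated from $Y$ with error probability at most $\exp(-q^{c\sqrt m})$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part (i).} By Lemma~\ref{lem:quant}, we may assume that the output alphabet is finite. By~\eqref{eq:clt}, there is $\delta>0$ such that the codes $\RM(r,m-\lfloor\delta\sqrt m\rfloor)$ have a limiting rate below $R^*(W)$. By (F2), Lemmas~\ref{lem:class} and~\ref{lem:rigid} apply to the code on the subspace $A$ of Lemma~\ref{lem:boost}.

Lemma~\ref{lem:class}, used at the $q$ points of $L_0$, estimates $\pi(X_{L_0})$ from $Y_A$. Lemma~\ref{lem:boost}, (F1), and a union bound then recover $\pi(X)$ from $Y$ with error probability at most $N\exp(-q^{c\sqrt m})$.

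Lemma~\ref{lem:rigid} estimates $\Sigma X_{L_0}$ from $\pi(X_A)$. Apply Lemma~\ref{lem:boost} to the deterministic channel $\pi$ and take a union bound over the at most $N^2$ lines. This recovers every $\Sigma X_L$ from $\pi(X)$, and these orbits determine $\Sigma X$ by Lemma~\ref{lem:sigma}. Composing the two decoders and decreasing $c$ gives the stated bound.

With probability $1-o(1)$, the word $X$ is nonconstant. Its orbit then consists of $|\Sigma|$ codewords with the same output law. So no decoder succeeds with probability above $1/|\Sigma|+o(1)$, and guessing within the recovered orbit attains this value.

\emph{Part (iii).} The upper bound follows from Lemma~\ref{lem:quant} and Lemma~\ref{lem:self} with $\beta=0$ and $\epsilon\to0$. For the lower bound, fix $S$ and put
\[
\bar W_x=\frac1{|S|}\sum_{u\in S}W_{x+u},\qquad
\imath_v=\log\frac{dW_{X_v}}{d\bar W_{X_v}}(Y_v),
\]
so that $\E\,\imath_v=I_S$. Given $\bar X=(X_v+S)_v$, the word $X$ is uniform on $|\cC\cap S^N|$ candidates. The measure $\prod_v\bar W_{X_v}$ depends only on $\bar X$, so $I(X;Y\mid\bar X)\le\E\sum_v\imath_v=NI_S$. Therefore $H(X\mid Y)\ge\log|\cC\cap S^N|-NI_S$, and Lemma~\ref{lem:rho} completes the proof.

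\emph{Part (ii).} Choose $S$ and $\gamma$ with $I_S<\gamma<\rho_S(R)$. The claim about the SER follows from (iii) and Fano's inequality. The $\imath_v$ have finite variance, since $\imath_v\le1$ and $\PP[\imath_v\le-t]\le q^{-t}$. They are pairwise independent by (F3). If the output were drawn from $\prod_v\bar W_{X_v}$, any decoder would succeed with probability at most $1/|\cC\cap S^N|$. A change of measure and Chebyshev's inequality give
\[
\PP[\text{correct decoding}]\le\PP\Big[\sum_v\imath_v>\gamma N\Big]+\frac{q^{\gamma N}}{|\cC\cap S^N|}\to0 .
\]
This proves the theorem. \qed

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:cap}]
Taking $S=\F$ shows that $R^*(W)\le I(W)$. If $q$ is prime, there is no other nonzero subgroup. In the second case, Lemmas~\ref{lem:mult} and~\ref{lem:rho} give $\rho_S(I(W))\le I(W)\log|S|\le I_S$ for all $S$.

The symmetry group permutes the classes of $\pi$. On a symmetric channel they therefore have equal sizes. If $q$ is prime and the capacity is positive, they are singletons, so $\Sigma$ is trivial.
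\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fail}]
Let the noise $\zeta$ equal $0$ with probability $t>0$ and otherwise be uniform on $\F_p$. The capacity is $1-H(\zeta)\ge1-1/\ell\ge1/2$. The principal inertia components of an additive-noise channel are the numbers $|\E\chi(\zeta)|^2$ for the nontrivial additive characters $\chi$. Here each equals $1$ or $t^2$. By convexity, $I_{\F_p}\le t/\ell$. Hence $R^*(W)\le\rho_{\F_p}^{-1}(t/\ell)$, which tends to $0$ with $t$.
\end{proof}

\begin{remark}\label{rem:zero}
Affine symmetry and positive capacity also force the classes of $\pi$ to be singletons. Thus Corollary~\ref{cor:cap} gives both cases of~\cite[Theorem~1]{RP}, with block error. This includes the endpoint $R=0$. Indeed, under translation symmetry all cosets of a linear subcode have the same MAP error probability, so a linear subcode performs at least as well as the code.
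\end{remark}

\appendices

\section{Proofs of Results in Section~\ref{sec:channels}}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
If $W_{x+u}=W_x$ for all $x$, then $I_{\F_pu}=0$, so $u=0$. This proves (a).

Part (b) is clear if $\Sigma$ is trivial. Otherwise the slope embeds $\Sigma$ in $\F^*$, so $\Sigma$ is cyclic. A generator has a fixed point $x_*$, and $\Sigma$ acts freely on $\F\setminus\{x_*\}$. If $x$ is identically $x_*$, then so is $x'$. If $x_v\ne x_*$, then exactly one $\sigma\in\Sigma$ maps $x_v$ to $x'_v$. This $\sigma$ maps $x_L$ to $x'_L$ for every line $L$ through $v$, so $x'=\sigma x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quant}]
Mutual information is the supremum of its values over finite partitions of the output. For each coset of each $S$, choose a partition within $\epsilon$ of the supremum for the uniform input on that coset. For each pair with $W_x\ne W_{x'}$, choose a set on which the two measures differ. Take the common refinement.
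\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
Put
\[
f(S)=I_S-I(W)\log|S|=(1-I(W))\log|S|-H(U\mid V)+H(U+S\mid V).
\]
The pair $(U+S,U+S')$ is equivalent to $U+(S\cap S')$, and each of its entries determines $U+S+S'$. Submodularity of entropy gives $f(S+S')+f(S\cap S')\le f(S)+f(S')$. Thus the sum of two minimizers is a minimizer, and there is a largest one. Since $f(aS)=f(S)$ for $a\ne0$, the largest minimizer is an $\F$-subspace. It is therefore $\{0\}$ or $\F$, and $f$ vanishes at both.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:codes}}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Let $\tau$ shift cyclically the $\ell$ base-$p$ digits of each entry of $d\in[q]^m$, so that $(v^d)^p=v^{\tau d}$ as functions. An $S$-valued function is uniquely $\sum_i\eta_ig_i$ with each $g_i$ valued in $\F_p$. A function $g_i=\sum_dg_{i,d}v^d$ is valued in $\F_p$ exactly when $g_{i,\tau d}=g_{i,d}^p$ for all $d$.

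On a $\tau$-orbit of size $\ell$ with representative $d$, the free parameters are $(g_{i,d})_i\in\F^h$. The coefficient of $v^{\tau^jd}$ in $\sum_i\eta_ig_i$ is
\[
\Big(\sum_i\eta_i^{\,p^{\ell-j}}g_{i,d}\Big)^{p^j}.
\]
Membership in $\cC$ requires this to vanish for all $j\in J(d)=\{j:|\tau^jd|>r\}$. There are $q^{h-\rk_S(J(d))}$ solutions, whichever representative is used. At most $\ell\sqrt N$ exponents lie in shorter orbits. Hence
\begin{equation}\label{eq:count}
\log|\cC\cap S^N|=\frac1\ell\sum_{d\in[q]^m}\big(h-\rk_S(J(d))\big)+O(\sqrt N).
\end{equation}
For uniform $d$, all base-$p$ digits are independent and uniform. So, for $j\in[\ell]$, the correlation of $|d|$ and $|\tau^jd|$ is
\[
\frac{\sum_{i\in[\ell]}p^i\,p^{(i+j)\bmod\ell}}{\sum_{i\in[\ell]}p^{2i}}=\frac{p^j+p^{\ell-j}}{q+1}.
\]
The multivariate central limit theorem, \eqref{eq:clt}, and~\eqref{eq:count} give the limit~\eqref{eq:rho}.

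Continuity and weak monotonicity are clear from~\eqref{eq:rho}. Up to scaling, $\Gamma$ is the image of a standard Gaussian vector under a circulant matrix with entries $1,p,\dots,p^{\ell-1}$. Its eigenvalues are $(q-1)/(p\omega-1)\ne0$, where $\omega^\ell=1$. So, for $R<R'$, all the $\Gamma_j$ lie between $\Phi^{-1}(R)$ and $\Phi^{-1}(R')$ with positive probability. We have $\rk_S(\emptyset)=0$, and $\rk_S([\ell])=h$ because a Moore matrix of $\F_p$-independent elements has full rank. This gives strict monotonicity and the endpoint values.

Finally, a codeword is determined by its values on an information set. Thus $|\cC\cap S^N|\le|S|^{\dim\cC}$, with equality for $S=\F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cyl}]
Order monomials by degree, breaking ties lexicographically. By Gaussian elimination, the functions on $\F^s$ supported in $B$ have a basis $f_1,\dots,f_{|B|}$ with distinct leading monomials. Their degrees $d_b$ all exceed $r/2$. We use two elementary facts. Leading monomials multiply in a product of polynomials in disjoint variables. Also, a combination of polynomials with distinct leading monomials has the largest of the degrees of the polynomials that occur in it.

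(a) The products $f_b(x)f_{b'}(x')y^a$ form a basis of the functions supported in $B\times B\times\F^{m-2s}$. They have distinct leading monomials, all of degree greater than $r$.

(b) In the same way, $\cK$ has the basis $\{f_b(x)y^a:a\in[q]^{m-s},\ d_b+|a|\le r\}$. By Chebyshev's inequality, there is a constant $\omega$ such that at most $\beta q^s/4$ monomials in $s$ variables have degree outside $\mu s\pm\omega\sqrt m$. Hence at least $\beta q^s/4$ indices $b$ have $d_b$ in this range. For these, $r-d_b=\mu(m-s)+O(\sqrt m)$, and the central limit theorem gives (b).

(c) Write positions as $(u,z)\in\F^{m-1}\times\F$. For $i\ge0$, let $\cK^{(i)}$ be the span of the functions $f_b(x)y^a$ on $\F^{m-1}$ with $a\in[q]^{m-s-1}$ and $d_b+|a|\le r-i$. These spaces decrease with $i$, and $\cK=\bigoplus_{i\in[q]}z^i\cK^{(i)}$. The local central limit theorem, applied for the indices $b$ used in (b), gives
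\[
\dim\cK^{(1)}-\dim\cK^{(2)}=\#\{(b,a):d_b+|a|=r-1\}\ge cN/\sqrt m .
\]
Order $\F^{m-1}$ arbitrarily. Call $u$ a pivot of a linear code if it is the first nonzero position of some codeword. The number of pivots equals the dimension. Let $\cL$ consist of the lines $\{u\}\times\F$ for which $u$ is a pivot of $\cK^{(1)}$ but not of $\cK^{(2)}$. Then $|\cL|\ge cN/\sqrt m$.

For an additive subgroup $\cM\subseteq\cK$, take the words of $\cM$ that vanish on $\{u'\}\times\F$ for all $u'<u$, and let $\cM\langle u\rangle$ be the group of their restrictions to $\{u\}\times\F$. Then $|\cM|=\prod_u|\cM\langle u\rangle|$. A proper subgroup has index at least $p$, so $\cK_g\langle u\rangle=\cK\langle u\rangle$ for all but at most $\ell\log(|\cK|/|\cK_g|)$ values of $u$.

Take a line of $\cL$ where equality holds, and write $g_z=g_{(u,z)}$. The space $\cK\langle u\rangle$ is spanned by the $z^i$ for which $u$ is a pivot of $\cK^{(i)}$. So it is the space of affine functions of $z$. Since $g$ maps $\cK_g$ into $\cK$ and preserves supports, it maps affine functions on this line to affine functions. A nonzero constant is mapped to an affine function without zeros, which is a constant. Hence $g_z=g_0$ for all $z$. The image of the function $z$ is then $g_0(z)$, which must be affine and vanishes at $0$. So $g_0$ is multiplication by a scalar.
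\end{proof}

\section{Proofs of Results in Section~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:coset}]
Take $X$ independent of the pairs $(U_v,V_v)$ and put $\tilde Y_v=(U_v-X_v,V_v)$. This is a memoryless channel with $I(X_v;\tilde Y_v\mid X_v+S)=I_S$. Define
\[
\Psi_S=H\big(X_T\mid\tilde Y_T,\ (X_v+S)_{v\in T},\ B\big).
\]
The quantity to be bounded is $\Psi_{\F}$, and $\Psi_{\{0\}}=0$. We show that each $S\neq\{0\}$ satisfies either $\Psi_S\le N\Theta$, or $\Psi_S\le\Psi_{S'}+o(1)$ for a proper subgroup $S'$ of $S$. At most $\ell$ applications then prove the lemma.

Let $k=\lceil2\log m\rceil$ and $\alpha=\epsilon/(4q)$. Consider subspaces $A=A_1\times A_2$, where $A_1\subseteq\F^s$ and $A_2\subseteq\F^{m-s}$ are linear subspaces of codimension $k$. Write $\E_A$ for the uniform average over them. Put
\[
A'=A\cap T,\qquad M=\big(B\cap A_1,\ (X_v+S)_{v\in A'}\big),\qquad \cF_v=\big(M,\tilde Y_{A'\setminus\{v\}}\big).
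\]
Conditionally on $0\in T$, and for an additive character $\chi$ of $\F$, define
\[
\theta_A=\E[\chi(X_0)\mid\cF_0],\qquad \alpha_\chi=\E|\theta_A|^2 .
\]
By (F1), $\alpha_\chi$ does not depend on $A$.

\emph{Case 1: $\alpha_\chi\ge\alpha$ for some $\chi$ that is nontrivial on $S$.} By Bayes' rule,
\[
F_A:=\overline{\chi(X_0)}\,\theta_A=
\frac{\sum_f\chi(f_0)\prod_{v\in A'\setminus\{0\}}W(V_v\mid U_v+f_v)}{\sum_f\prod_{v\in A'\setminus\{0\}}W(V_v\mid U_v+f_v)},
\]
where $f$ ranges over the words of $\cC_A$ with $f_v\in S$ for all $v\in A'$. We have $|F_A|\le1$ and $\E F_A=\alpha_\chi$. Moreover, $F_A$ depends only on the pairs $(U_v,V_v)$ with $v\in A\setminus\{0\}$ and the indicators of $a\in B$ with $a\in A_1\setminus\{0\}$. These variables are independent, and each is used by at most a fraction $q^{-k}\le m^{-2}$ of the subspaces. By Lemma~\ref{lem:shearer}(b), outside an event of probability $4\exp(-cm^2)$,
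\[
\big|\alpha_\chi^{-1}\E_A\theta_A-\chi(X_0)\big|=\alpha_\chi^{-1}\big|\E_AF_A-\alpha_\chi\big|<1/p .
\]
Rounding to the nearest $p$-th root of unity then recovers $\chi(X_0)$. By translation invariance, the same holds at each $v\in T$. Fano's inequality, summed over the $q^m$ positions, gives $\Psi_S\le\Psi_{S\cap\ker\chi}+o(1)$.

\emph{Case 2: $\alpha_\chi<\alpha$ for every $\chi$ that is nontrivial on $S$.} The posterior of $X_0$ given $\cF_0$ is supported on the known coset $X_0+S$. Every character of $S$ extends to $\F$. By Parseval's identity, the expected chi-squared divergence of this posterior from the uniform law on the coset is at most $q\alpha$. So, given $0\in T$,
\begin{equation}\label{eq:extr}
I(X_0;\cF_0\mid X_0+S)\le q\alpha/\ln q\le\epsilon/2 .
\end{equation}
Now fix $A$ and any value of $B$. Then
\[
H(X_{A'}\mid M)=\log|\cC_{A'}\cap S^{A'}|\le\log|\cC_A\cap S^A|+|A\setminus T| .
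\]
By the chain rule and data processing,
\begin{align*}
I(X_{A'};\tilde Y_{A'}\mid M)
&\ge\sum_{v\in A'}\big(H(\tilde Y_v\mid\cF_v)-H(\tilde Y_v\mid X_v)\big)\\
&=\sum_{v\in A'}\big(I_S-I(\tilde Y_v;\cF_v\mid X_v+S)\big)
\ge\sum_{v\in A'}\big(I_S-I(X_v;\cF_v\mid X_v+S)\big).
\end{align*}
Subtract, average over $B$, and use~\eqref{eq:extr} with translation invariance. Since $\cC_A$ is a copy of $\RM(r,m-2k)$, whose rate tends to $R$, Lemma~\ref{lem:rho} gives
\[
H(X_{A'}\mid\tilde Y_{A'},M)\le|A|\big(\rho_S(R)+o(1)+\beta-(1-\beta)I_S+\epsilon/2\big)\le|A|\Theta .
\]
Summing over the translates of $A$ gives $\Psi_S\le N\Theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:self}]
Put $j=\lceil m^{3/5}\rceil$, $n=m-j$, $r'=\lfloor r-\mu j+m^{2/5}\rfloor$, and $\cC'=\RM(r',n)$. By~\eqref{eq:clt}, the rate of $\cC'$ tends to $R$. In contrast, $r-\mu n=\mu j+O(\sqrt m)$, so Hoeffding's inequality shows that $\RM(r,n)$ has rate at least $1-\exp(-cm^{1/5})$. Write $T=T'\times\F^j$ with $T'\subseteq\F^n$.

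We use the $q$-ary Plotkin decomposition. List $\F=\{e_0,\dots,e_{q-1}\}$. For $a\in[q]^j$, let $e_a=(e_{a_i})_{i\in[j]}$, and let $X^a$ be the block of $X$ on $\F^n\times\{e_a\}$. Expand $X$ in the Newton basis:
\[
X(u,z)=\sum_{b\in[q]^j}P_b(z)f_b(u),\qquad P_b(z)=\prod_{i\in[j]}\prod_{t<b_i}(z_i-e_t),\qquad \deg f_b\le r-|b| .
\]
We have $P_a(e_a)\ne0$, and $P_b(e_a)=0$ unless $b\le a$ coordinatewise. By induction, $X^a-P_a(e_a)f_a$ is a fixed linear combination of lexicographically earlier blocks. If $|a|\ge\mu j-m^{2/5}$, then $f_a\in\cC'$. In that case the earlier blocks, restricted to $T'$, determine the coset $X^a_{T'}+\cC'_{T'}$. By Hoeffding's inequality, this covers all but a fraction $\exp(-cm^{1/5})$ of the indices $a$.

Each block is uniform on $\RM(r,n)$. Let $(\hat X,\hat Y)$ denote one block and its output. The chain rule gives
\begin{equation}\label{eq:blocks}
H(X_T\mid Y_T,B)\le q^jH\big(\hat X_{T'}\mid\hat Y_{T'},\ \hat X_{T'}+\cC'_{T'},\ B\big)+N\exp(-cm^{1/5}).
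\end{equation}

Let $J$ be the complement of an information set of $\RM(r,n)$, so that $|J|\le q^n\exp(-cm^{1/5})$. Put $(U_v,V_v)=(\hat X_v,\hat Y_v)$ for $v\notin J$, and use fresh copies of $(U,V)$ for $v\in J$. The resulting pairs are independent copies of $(U,V)$. Let $Q=(\hat X_J,U_J,V_J)$. Given $Q$ and $B$, the pair $(\hat Y_{T'},\hat X_{T'}+\cC'_{T'})$ determines $(V_{T'},U_{T'}+\cC'_{T'})$, and $U_{T'}$ determines $\hat X_{T'}$. So the entropy on the right of~\eqref{eq:blocks} is at most
\[
H(Q)+H\big(U_{T'}\mid V_{T'},\ U_{T'}+\cC'_{T'},\ B\big)\le(2+\log|\cY|)\,|J|+q^n\Theta+o(1),
\]
by Lemma~\ref{lem:coset} for $\cC'$. Substituting in~\eqref{eq:blocks} proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
Erasing each output independently with probability $t$ multiplies every $I_S$ by $1-t$. Fix $t>0$ so that $R$ remains below the threshold, and let $E$ be the erased set. Lemma~\ref{lem:self} with $\beta=0$ gives $H(X\mid Y_{E^c},E)=o(N)$. For each fixed $E$,
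\[
H(X\mid Y_{E^c})\ge I(X;Y_E\mid Y_{E^c})\ge\sum_{v\in E}\big(H(Y_v\mid Y_{\sim v})-H(Y_v\mid X_v)\big)=|E|\,I(X_0;Y_0\mid Y_{\sim0}).
\]
Hence $I(X_0;Y_0\mid Y_{\sim0})\to0$. This quantity is the expected mutual information across $W$ when the input law is the posterior of $X_0$ given $Y_{\sim0}$. Mutual information is continuous in the input law and vanishes only on laws supported in one class of $\pi$. By compactness, the largest posterior probability of a class tends to $1$ in probability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $X'$ be a conditionally independent copy of $X$ given $\pi(X)$. It suffices to prove that $\PP[X'_L\notin\Sigma X_L]\to0$. By (F1), this probability is the same for all lines. Every pair $(X_v,X'_v)$ lies in
\[
\cR=\{(x,x')\in\F^2:\pi(x)=\pi(x')\}.
\]
We will place $(X,X')$ in a large parallelepiped of such pairs of codewords. At most positions this forces $\cR$ to contain the graph of an affine map through $(X_v,X'_v)$.

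\emph{Step 1: choice of sets.} Let $s=\lfloor m/2\rfloor$. The rate of $\RM(\lfloor r/2\rfloor,s)$ tends to $R_1=\Phi(\Phi^{-1}(R)/\sqrt2)$. Fix $\beta\in(0,1-R_1)$ and $\epsilon>0$ with $\Theta=0$. An erasure channel with erasure probability $\beta$ has $I_S=(1-\beta)\log|S|>\rho_S(R_1)$ for $S\ne\{0\}$. Lemma~\ref{lem:coset} for that channel, without bursts, says that
\[
\E\dim\big(\RM(\lfloor r/2\rfloor,s)[B]\big)=o(1).
\]
So the random set $B$ satisfies the hypotheses of Lemma~\ref{lem:cyl} with probability $1-o(1)$. By Lemma~\ref{lem:self} (with and without bursts), data processing, and Markov's inequality, we can fix such a $B$ for which $E=B\times\F^{m-s}$ satisfies
\begin{equation}\label{eq:Delta}
H(X\mid\pi(X))\le\Delta,\qquad H(X_{E^c}\mid\pi(X_{E^c}))\le\Delta,\qquad\text{where }\Delta=N\exp(-cm^{1/5}).
\end{equation}
Put $\cK=\cC[E]$ and $\kappa=\dim\cK$. By Lemma~\ref{lem:cyl}(b), $\kappa\ge\gamma N$ for a constant $\gamma>0$.

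Let $K=\lceil(\ln m)^2\rceil$. View the first $2s$ coordinates of $v$ as a pair $(v',v'')$ of elements of $\F_{q^s}$. Choose distinct $t_1,\dots,t_{K+1}\in\F_{q^s}$ with $t_{K+1}=0$, and put $E_k=\{v:v'+t_kv''\in B\}$. For $k\le K$, choose an information set $J_k$ of $\cC[E_k]$, and shift the pair $(E_k,J_k)$ by an independent uniform vector. Each position then lies in a $\mathrm{Binomial}(K,\kappa/N)$ number of the $J_k$. Fix shifts for which all but $N\exp(-cK)$ positions lie in at least $\gamma K/2$ of them.

Each $E_k$ is an affine image of $E=E_{K+1}$. For $k\ne l$, the set $E_k\cap E_l$ is an affine image of $B\times B\times\F^{m-2s}$. Lemma~\ref{lem:cyl}(a) therefore gives
\begin{equation}\label{eq:meet}
\cC[E_k\cap E_l]=\{0\}\qquad(k\ne l).
\end{equation}
Write $T_k=E_k^c$. Since $X'$ is uniform on $\cC$ and $\pi(X')=\pi(X)$, the bounds~\eqref{eq:Delta} imply
\begin{equation}\label{eq:second}
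H(X'\mid X)\le\Delta,\qquad H(X'_{T_k}\mid X_{T_k})\le\Delta .
\end{equation}

\emph{Step 2: a parallelepiped.} We take conditionally independent copies as in~\cite{ZY}, iterated like the cubes that define the Gowers norms~\cite{Gowers}. For $0\le n\le K$, we construct a random tuple $\bZ_n=(Z,D_1,\dots,D_n)$ with $Z\in\cC^2$ and $D_k=(F_k,F'_k)\in\cC[E_k]^2$. Each vertex $Z+\sum_{k\in\omega}D_k$, for $\omega\subseteq\{1,\dots,n\}$, will have the law of $(X,X')$, and
\begin{equation}\label{eq:cube}
H(\bZ_n)\ge\dim\cC+n\kappa-(2^{n+1}-n-2)\Delta .
\end{equation}
We keep the name $(X,X')$ for the vertex $Z$. The case $n=0$ is immediate.

Given $\bZ_{n-1}$, let $\cG_n$ be the restriction of all its words to $T_n$. Then
\begin{equation}\label{eq:G}
H(\cG_n)\le(\dim\cC-\kappa)+(n-1)\kappa+n\Delta .
\end{equation}
The first term accounts for $X_{T_n}$ and the second for $F_1,\dots,F_{n-1}$. The third accounts, by~\eqref{eq:second}, for the second components of the $n$ vertices $Z,Z+D_1,\dots,Z+D_{n-1}$ on $T_n$.

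Let $(\tilde Z,\tilde D_1,\dots,\tilde D_{n-1})$ be a conditionally independent copy of $\bZ_{n-1}$ given $\cG_n$. Both components of $\tilde D_k-D_k$ are codewords supported in $E_k\cap E_n$. So $\tilde D_k=D_k$ by~\eqref{eq:meet}. Put $D_n=\tilde Z-Z\in\cC[E_n]^2$. The new vertices are the vertices of the copy, so they have the required law. Also $H(\bZ_n)=2H(\bZ_{n-1})-H(\cG_n)$, and~\eqref{eq:cube} follows from~\eqref{eq:G} by induction.

By~\eqref{eq:second}, $H(\bZ_K)\le\dim\cC+H(F_1,\dots,F_K)+(K+1)\Delta$. Let $\cG=\cG_{K+1}$ be the restriction of $\bZ_K$ to $E^c$. It satisfies~\eqref{eq:G}, and it determines $D_1,\dots,D_K$ by~\eqref{eq:meet}. Hence $H(Z\mid\cG)=H(\bZ_K)-H(\cG)$. With~\eqref{eq:cube}, these facts give
\begin{equation}\label{eq:two}
H(F_1,\dots,F_K)\ge K\kappa-2^{K+1}\Delta,\qquad H(Z\mid\cG)\ge\kappa-2^{K+1}\Delta .
\end{equation}

\emph{Step 3: additive maps at most positions.} Call $v$ good if every element of $\F$ occurs at least $pq$ times among $F_{1,v},\dots,F_{K,v}$. Let $\cB$ be the set of the other positions. By~\eqref{eq:two}, the array $(F_{k,v})_{k\le K,\,v\in J_k}$ has relative entropy at most $2^{K+1}\Delta\ln q$ from the uniform law. Under the uniform law, a position lying in at least $\gamma K/2$ of the $J_k$ is good except with probability $\exp(-cK)$. Split the array by position. The relative entropies of the parts sum to at most that of the whole, so Pinsker's inequality and the Cauchy--Schwarz inequality give
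\begin{equation}\label{eq:bad}
\E|\cB|\le2N\exp(-cK)+\sqrt{2^KN\Delta\ln q}=o(N/\sqrt m).
\end{equation}

For good $v$, let $\Lambda_v$ be the additive subgroup of $\F^2$ generated by the pairs that occur at least $p$ times among $D_{1,v},\dots,D_{K,v}$. By the pigeonhole principle, $\Lambda_v$ projects onto the first coordinate. Each element of $\Lambda_v$ is a subset sum of the $D_{k,v}$, so
\begin{equation}\label{eq:inR}
Z_v+\Lambda_v\subseteq\cR .
\end{equation}
We claim that, for $z\in\F^2$ and $u\in\F$,
\begin{equation}\label{eq:noshift}
z+\Lambda_v\subseteq\cR\ \text{ and }\ z+(u,0)+\Lambda_v\subseteq\cR\quad\Longrightarrow\quad u=0 .
\end{equation}
Indeed, each $x$ has a partner $x'$ with $(x,x')\in z+\Lambda_v$, and then $\pi(x+u)=\pi(x')=\pi(x)$. Lemma~\ref{lem:sigma}(a) gives $u=0$.

By~\eqref{eq:inR} and~\eqref{eq:noshift}, $\Lambda_v$ contains no $(u,0)$ with $u\ne0$. Its second projection is thus injective, while its first is surjective. So both are bijective, and $\Lambda_v$ is the graph of an additive bijection $g_v$. Every coset of $\Lambda_v$ now has a representative $(u,0)$. Hence~\eqref{eq:noshift} also shows that \emph{only one coset of $\Lambda_v$ lies in $\cR$}. For $v\in\cB$, let $g_v$ be the identity. The set $\cB$, the groups $\Lambda_v$, and $g$ are all determined by $\cG$.

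\emph{Step 4: the maps are scalars.} Fix a value of $\cG$. Any two possible values of $Z$ agree outside $E$, and both satisfy~\eqref{eq:inR}. Their difference therefore lies in the group
\[
\cM=\{(f,f')\in\cK^2:f'_v=g_v(f_v)\text{ for all }v\notin\cB\}.
\]
Thus $H(Z\mid\cG)\le\E\log|\cM|$. The elements of $\cM$ that vanish on $\cB$ form a subgroup of index at most $q^{2|\cB|}$, and each of them is $(f,g(f))$ with $f\in\cK_g$. By~\eqref{eq:two} and~\eqref{eq:bad},
\[
\E\log\big(|\cK|/|\cK_g|\big)\le2^{K+1}\Delta+2\,\E|\cB|=o(N/\sqrt m).
\]
Take the family $\cL$ of Lemma~\ref{lem:cyl}(c), which is not random. At most $|\cB|$ of its lines meet $\cB$. So, apart from an expected number $o(|\cL|)$ of exceptions, a line $L\in\cL$ avoids $\cB$ and has a scalar $a\ne0$ with $g_v(x)=ax$ for all $v\in L$.

On such a line, \eqref{eq:inR} says that each map $x\mapsto X'_v+a(x-X_v)$ belongs to $\Sigma$. These maps have the same slope, so they coincide by Lemma~\ref{lem:sigma}(a). Hence $X'_L\in\Sigma X_L$. Averaging over $\cL$ gives $\PP[X'_L\notin\Sigma X_L]\to0$.
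\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Put $n=m-1$ and write positions as $(u,z)\in\F^n\times\F$. Represent the channel as $Y_v=\omega_v(X_v)$, where the $\omega_v$ are i.i.d.\ random maps $\F\to\cY$, independent of $X$. For $J\subseteq[n]$, let $\xi_J$ collect the coefficients in $X$ of the monomials $u^dz^i$ with $\supp d=J$, together with the maps $\omega_{(u,z)}$ with $\supp u=J$. The $\xi_J$ are independent. For $Q\subseteq[n]$, the family $(\xi_J)_{J\subseteq Q}$ is equivalent to the restriction of $(X,\omega)$ to $A_Q=\{(u,z):\supp u\subseteq Q\}$.

Let $P$ be the law of $(X,\omega)$ conditioned on a value of $\xi_\emptyset$, that is, on its restriction to $L_0$. For large $m$, $\xi_\emptyset$ has a fixed law on a finite set. So the given estimator, which we may take to be deterministic, errs with probability at most $1/4$ under every such $P$.

The group $\mathrm{GL}_n(\F)$ acts on $u$, fixes $L_0$ pointwise, and preserves $P$. Apply the estimator to $Y\circ g$ for every $g$ in this group and output the most frequent answer. This succeeds outside the invariant event $\cE$ that at least half of the answers are wrong. We may assume that $P(\cE)>0$. Put
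\[
P'=P(\,\cdot\mid\cE),\qquad D=\KL(P'\|P)=-\ln P(\cE).
\]
For a set $G$ of positions, let $D(G)$ be the relative entropy between the laws of $(X_G,\omega_G)$ under $P'$ and $P$. Since $P'$ is invariant, the original estimator errs with probability at least $1/2$ under $P'$. Pinsker's inequality and invariance give
\begin{equation}\label{eq:lower}
D(A_Q)\ge1/8\qquad\text{whenever }|Q|=n-k .
\end{equation}

The variables $\xi_J$ with small $J$ are used by many of the $A_Q$, so we treat them separately. Choose a constant $\theta\in(0,1)$ such that $\Omega=\{u:1\le|\supp u|\le\theta n\}$ has size at most $q^{n/10}$, and put $M=\lfloor q^{n/5}\rfloor$. Identify $\F^n$ with $\F_{q^n}$. Since $M|\Omega|^2<q^n-1$, we can greedily choose nonzero $t_1,\dots,t_M$ such that the sets $t_i\Omega$ are disjoint. The sets $t_i\Omega\times\F$ and $L_0$ contain $O(q^{3m/10})$ positions in total, whereas $r/(q-1)=m/2+O(\sqrt m)$. By (F3), the restrictions of $(X,\omega)$ to the sets $t_i\Omega\times\F$ are independent under $P$. Invariance and Lemma~\ref{lem:shearer}(a) give $D(\Omega\times\F)\le D/M$.

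Given $\xi_\emptyset$, the variables $\xi_J$ with $|J|\le\theta n$ are determined by $(X,\omega)$ on $\Omega\times\F$. Their joint relative entropy is therefore at most $D/M$. A set $J$ with $|J|>\theta n$ lies in a uniform $Q$ of size $n-k$ with probability at most $(1-\theta)^k$. Use the chain rule, and apply Lemma~\ref{lem:shearer}(a) to the large sets conditionally on the variables of the small ones. This gives
\[
\E_QD(A_Q)\le\big(M^{-1}+(1-\theta)^k\big)D .
\]
Together with~\eqref{eq:lower}, this yields $D\ge q^{c\sqrt m}$ for every value of $\xi_\emptyset$, as required.
\end{proof}

\section{Auxiliary Results}

Part (a) below is Shearer's inequality for relative entropy, and part (b) is the tail bound of~\cite{GLSS} for bounded functions.

\begin{lemma}\label{lem:shearer}
Let $P$ be a product law on a finite product space. Let $A$ be a random set of coordinates that contains each coordinate with probability at most $\lambda$.
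\begin{enumerate}[(a)]
\item For every law $P'$, we have $\E_A\KL(P'_A\|P_A)\le\lambda\,\KL(P'\|P)$.
\item For each $A$, let $F_A$ be a complex function of the coordinates in $A$ with $|F_A|\le1$, and put $F=\E_AF_A$. Then $P\big(|F-\E_PF|\ge t\big)\le4\exp(-t^2/(8\lambda))$ for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the coordinates. Let $d_i$ be the expected relative entropy from $P_i$ of the law under $P'$ of coordinate $i$ given all earlier ones. The chain rule gives $\KL(P'\|P)=\sum_id_i$, and convexity gives $\KL(P'_A\|P_A)\le\sum_{i\in A}d_i$. This proves (a).

The event in (b) is covered by the four events $\cE=\{\operatorname{Re}(\zeta(F-\E_PF))\ge t/2\}$ with $\zeta^4=1$. If $P(\cE)>0$, put $P'=P(\,\cdot\mid\cE)$. The total variation distance between $P'_A$ and $P_A$ has average at least $t/4$. Pinsker's inequality, Jensen's inequality, and (a) give $t^2/8\le-\lambda\ln P(\cE)$.
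\end{proof}

\end{document}
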